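\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dens}{\overline{\operatorname{dens}}}
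\begin{document}
\title{Finite multiple zeta values modulo prime powers and moving relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove an unconditional independence theorem for the multiple harmonic sums $\zeta_{<p}(\bk)$ modulo $p^n$, in which the relation may depend on the prime.
Its coefficients may be as large as $e^p$, and may be chosen anew on each interval of relative length $n^{-\theta}$.
For every $\theta<1$, such a relation of bounded weight holds only on a set of primes whose upper logarithmic density tends to zero with $1/n$.
For $\theta=1$ this is false.
In particular, the harmonic product accounts for all polynomial relations among $\bp$ and the values $\zeta_{\widehat{\cA}}(\bk)$, and the homomorphism predicted by the refined Kaneko--Zagier conjecture exists on the dense subalgebra that they generate.
\end{abstract}
\maketitle

\section{Introduction}
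\subsection{The refined Kaneko--Zagier conjecture}
Our notation is that of \cite{Seki}.
An index $\bk=(k_1,\dots,k_r)$ is a tuple of positive integers, of weight $|\bk|=k_1+\dots+k_r$ and depth $r\geq0$.
For a positive integer $m$, put
\[
\zeta_{<m}(\bk)\coloneqq\sum_{0<m_1<\dots<m_r<m}\frac1{m_1^{k_1}\cdots m_r^{k_r}},
\]
with the value $1$ for the empty index.
Consider the $\Q$-algebras
\[
\cA_n\coloneqq\Bigl(\prod_p\Z/p^n\Z\Bigr)\Big/\Bigl(\bigoplus_p\Z/p^n\Z\Bigr),
\qquad\widehat{\cA}\coloneqq\varprojlim_n\cA_n .
\]
The sequence $(\zeta_{<p}(\bk))_p$ defines elements $\zeta_{\cA_n}(\bk)$ and $\zeta_{\widehat{\cA}}(\bk)$, and the sequence $(p)_p$ defines an element $\bp$.
Let $\cZ^{\mathrm{fin}}_{\widehat{\cA}}$ be the $\Q$-algebra generated by $\bp$ and the $\zeta_{\widehat{\cA}}(\bk)$.
It is dense in the algebra $\cZ_{\widehat{\cA}}$ of all series $\sum_{j\geq0}\bp^jz_j$ with $z_j\in\cZ^{\mathrm{fin}}_{\widehat{\cA}}$.
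On the real side, let $\overline{\cZ}$ be the algebra of multiple zeta values modulo $\zeta(2)$, and let $\zeta_{\widehat{\cS}}(\bk)\in\overline{\cZ}[[t]]$ be the $t$-adic symmetric multiple zeta value.

\begin{conjecture}[{\cite[Conjecture~4.3]{OSY}; see also \cite{Rosen}}]\label{conj:KZ}
The assignments $\bp\mapsto t$ and $\zeta_{\widehat{\cA}}(\bk)\mapsto\zeta_{\widehat{\cS}}(\bk)$ extend to an isomorphism of topological algebras $\cZ_{\widehat{\cA}}\simeq\overline{\cZ}[[t]]$.
\end{conjecture}

Seki \cite{Seki} deduces this from the dimension and direct-sum conjectures for real and finite multiple zeta values.
What remains is therefore a problem of linear independence.
On the finite side, even non-vanishing is recent.
Matsusaka \cite{Matsusaka} showed that infinitely many primes $p$ fail to divide at least one of the Bernoulli numbers $B_{p-3}$ and $B_{p-5}$.
Bachmann \cite{Bachmann} proved this for $B_{p-3}$ alone, and a positive proportion of such primes is obtained in \cite{Quarter}.
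These results concern particular values of small weight modulo $p$.

\subsection{The main result}
We treat all indices, modulo a power of $p$ that is large in terms of the weight.
We ask not only whether a relation can hold for all large primes, but also how large a relation must be if it is to hold on a short interval of primes.

Let $\cH^1$ be the $\Q$-vector space with the indices as a basis, equipped with the harmonic (stuffle) product.
For $w\geq1$, let $\cR_w$ be the set of nonzero elements
\[
f=\sum_{a+|\bk|\leq w}c_{a,\bk}\,t^a\bk\in\cH^1[t],\qquad c_{a,\bk}\in\Z .
\]
For such an element, put
\[
H(f)\coloneqq\max|c_{a,\bk}|,\qquad f(p)\coloneqq\sum c_{a,\bk}\,p^a\zeta_{<p}(\bk)\in\Z_{(p)}.
\]
The upper logarithmic density of a set $\cT$ of primes is
\[
\dens(\cT)\coloneqq\limsup_{x\to\infty}\frac1{\log x}\sum_{p\in\cT,\ p\leq x}\frac{\log p}{p}.
\]
By Mertens' theorem, the set of all primes has density $1$.

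\begin{theorem}\label{thm:main}
Let $w$ be a positive integer.
\begin{enumerate}
\item[(i)] There is a constant $C(w)$ with the following property.
Let $0<\theta<1$, and let $n$ be sufficiently large in terms of $w$ and $\theta$.
Let $1\leq x_0<x_1<\cdots$ be real numbers and $f_0,f_1,\ldots\in\cR_w$, with
\[
x_{j+1}\geq(1+n^{-\theta})x_j,\qquad H(f_j)\leq e^{x_j}.
\]
Then the set
\[
\cT\coloneqq\bigcup_{j\geq0}\{p:x_j\leq p<x_{j+1},\ f_j(p)\equiv0\bmod p^n\}
\]
satisfies
\[
\dens(\cT)\leq\frac{C(w)}{\sqrt{\log\log n}} .
\]
\item[(ii)] The range $\theta<1$ is best possible.
For $\theta=1$ and every $n$, the $x_j$ and $f_j$ can be chosen so that $\cT$ contains all large primes.
\item[(iii)] If $n$ is sufficiently large in terms of $w$, the elements $\bp^a\zeta_{\cA_n}(\bk)$ with $a+|\bk|\leq w$ are linearly independent over $\Q$.
\item[(iv)] The homomorphism $\cH^1[t]\to\cZ^{\mathrm{fin}}_{\widehat{\cA}}$ given by $t^a\bk\mapsto\bp^a\zeta_{\widehat{\cA}}(\bk)$ is an isomorphism.
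Thus $\bp$ and the values $\zeta_{\widehat{\cA}}(\bk)$ at Lyndon indices are algebraically independent, and $\zeta_{\widehat{\cA}}(\bk)$ is transcendental over $\Q[\bp]$ for every nonempty index $\bk$.
\item[(v)] The assignments in Conjecture~\ref{conj:KZ} define an algebra homomorphism $\cZ^{\mathrm{fin}}_{\widehat{\cA}}\to\overline{\cZ}[[t]]$ with dense image.
\end{enumerate}
\end{theorem}

Assertions (iii)--(v) come from the special case of (i) in which $f_j$ does not depend on $j$.

The theorem falls short of Conjecture~\ref{conj:KZ}.
It says nothing about relations that involve infinitely many indices, and we prove neither the continuity nor the injectivity of the map in (v).
None of the four hypotheses of \cite{Seki} is established here.

As in \cite{Matsusaka,Bachmann}, the proof compares the size of a nonzero determinant with its divisibility by many primes.
The combination of Siegel's lemma with congruences modulo many primes also appears in the work of Perelli and Zannier \cite{PZ}.
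The use of polynomials of high degree in the given functions follows the Siegel--Shidlovsky method, and our polynomial basis is modelled on that of Fel'dman and Baker \cite{Baker}.
The formulation is inspired by Vojta's moving targets \cite{Vojta}.

A direct comparison of size and divisibility loses a factor $\log\log n$, which is the cost of the auxiliary polynomials.
Two devices each recover a factor $\log\log n$.
First, we use primes from a range $[2N,N\log n]$, with larger multiplicities at the smaller primes.
Second, as in Maier's matrix method \cite{Maier}, we work along progressions whose common difference is a product of many small primes.

\section{Preliminaries}
\subsection{Multiple harmonic sums as points of a group}
By Hoffman \cite{Hoffman}, $\cH^1$ is the polynomial algebra on the Lyndon indices, and deconcatenation makes it a Hopf algebra graded by weight.
Fix $w$, and let $y=(y_1,\dots,y_g)$ be the Lyndon indices of weight at most $w$.
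Then $\cB\coloneqq\Q[y]$ is the subalgebra generated by all indices of weight at most $w$, and it is a Hopf subalgebra.
For a commutative $\Q$-algebra $K$, the set $\Gamma(K)$ of homomorphisms $\cB\to K$ is therefore a group.
We identify it with $K^g$.
The product and the inverse are given by polynomials over $\Q$ that are homogeneous for the weight.

For a unit $z$, let $\langle z\rangle$ be the character of $\cH^1$ that sends $(k)$ to $z^{-k}$ and kills the indices of depth at least $2$.
We use the same notation for its restriction to $\cB$.
Put
\[
Y_m\coloneqq\langle1\rangle\langle2\rangle\cdots\langle m-1\rangle,\qquad
U_i(x)\coloneqq\langle x\rangle\langle x+1\rangle\cdots\langle x+i-1\rangle .
\]
Then $Y_m(\bk)=\zeta_{<m}(\bk)$, and
\[
U_i(x)(\bk)=\sum_{0\leq j_1<\dots<j_r<i}\frac1{(x+j_1)^{k_1}\cdots(x+j_r)^{k_r}}.
\]
We have $Y_{m+i}=Y_mU_i(m)$ and $U_{j}(x-j)U_i(x)=U_{i+j}(x-j)$.
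The following lemma is well known for $q=1$.

\begin{lemma}\label{lem:functional}
Let $q\geq1$, and let $c_{\bk}\in\Q(x)$ be almost all zero.
If $\sum_{\bk}c_{\bk}(m)\zeta_{<m}(\bk)=0$ for all large $m$ in a residue class modulo $q$, then all $c_{\bk}$ are zero.
\end{lemma}
\begin{proof}
Suppose that there is a nontrivial relation.
Choose one whose largest depth $r$ is minimal and which, subject to this, involves the fewest indices of depth $r$.
Then $r\geq1$, and we may assume that one coefficient of depth $r$ equals $1$.
Subtract the relation at $m$ from that at $m+q$.
This gives a relation with coefficients
\[
c_{\bk}(x+q)-c_{\bk}(x)+\sum_{\bl\neq\varnothing}c_{(\bk,\bl)}(x+q)\,U_q(x)(\bl),
\]
and these vanish by minimality.
Hence the coefficients of depth $r$ are constant.
For $\bk$ of depth $r-1$ we obtain
\[
c_{\bk}(x+q)-c_{\bk}(x)=-\sum_{l\geq1}c_{(\bk,l)}\sum_{j=0}^{q-1}(x+j)^{-l}.
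\]
For a suitable $\bk$, the right-hand side has exactly one pole in $q\Z$.
The left-hand side has either no pole in $q\Z$ or at least two, a contradiction.
\end{proof}

Put $\cC\coloneqq\Q[t,y]$ and $s\coloneqq g+1$.
In the proof, $t$ has degree $1$, and the degree of $y_j$ is its weight.
Let $\cC_J$ be the space of polynomials of degree at most $J$, and put $D_J\coloneqq\dim\cC_J$.
Then $\cR_w\subset\cC_w$, and for $J\geq1$ we have
\begin{equation}\label{eq:hilbert}
D_J\asymp J^s,\qquad D_J-D_{J-1}\ll J^{s-1}.
\end{equation}

\subsection{Parameters}
\emph{Implied constants depend only on $w$.
The integer $n$ is large in terms of $w$, and the real number $N$ is large in terms of $w$ and $n$.}
The letter $\ell$ denotes a prime, and $\Delta_a\coloneqq\operatorname{lcm}(1,\dots,a)$.
Set
\[
Z\coloneqq\lfloor\log n\rfloor,\qquad J\coloneqq Z^2,\qquad q\coloneqq\prod_{\ell\leq\sqrt Z}\ell,\qquad\omega\coloneqq\frac{qZJ^s}{n},
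\]
\[
X\coloneqq ZN,\qquad M\coloneqq\Bigl\lfloor\frac{XJ^s}{n\sqrt{\log Z}}\Bigr\rfloor,\qquad L\coloneqq\Bigl\lceil\frac{8nM}{D_J}\Bigr\rceil,\qquad\cI\coloneqq\{q,2q,\dots,Mq\}.
\]
The estimates of Chebyshev and Mertens give $\log q\ll\sqrt Z$ and $\varphi(q)/q\ll1/\log Z$.
In particular, $\omega=n^{-1+o(1)}$ as $n\to\infty$.
We also have
\begin{equation}\label{eq:parameters}
L\asymp\frac{nM}{J^s}\asymp\frac X{\sqrt{\log Z}},\qquad qMJZ\leq L,\qquad qM\leq\omega N\leq N,\qquad X+1\leq nM .
\end{equation}
Any factor bounded by a power of $N$, with exponent depending on $w$ and $n$, is at most $e^L$.
We absorb such factors without comment.

\subsection{Polynomials with small denominators}
Let $\cL$ be the set of $P\in\Q[x]$ such that $P(q(a+\Delta_Mz))\in\Z[z]$ for every $a\in\Z$.
It is a ring that contains $\Z[x]$ and is stable under $x\mapsto x-q$.
For $l=jM+l'$ with $j\geq0$ and $0\leq l'<M$, put
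\[
b_l(x)\coloneqq\binom{x/q}{M}^{j}\binom{x/q}{l'} .
\]
This polynomial has degree $l$.
It belongs to $\cL$, by Vandermonde's convolution and the identity
\[
\binom{\Delta_Mz}{k}=\frac{\Delta_Mz}{k}\prod_{j=1}^{k-1}\Bigl(\frac{\Delta_Mz}{j}-1\Bigr)\in\Z[z]\qquad(1\leq k\leq M).
\]
Since $|\binom uk|\leq16^M$ for $|u|\leq3M$ and $k\leq M$, we have
\begin{equation}\label{eq:bsize}
|b_l(x)|\leq e^{O(L)}\qquad(l<2L,\ |x|\leq3qM).
\end{equation}

Let $P\in\cC_{3J}[x]$.
We say that $P$ has \emph{size at most $h$} if the coefficient of each monomial in $t,y$ lies in $\cL$, has degree less than $2L$, and is bounded by $e^h$ on $|x|\leq qM$.
For a positive integer $i$, we say that $P$ \emph{vanishes to order $\nu$ at $i$} if the rational function
\[
P(x,x+i,U_i(x))
\]
has a zero of order at least $\nu$ at $x=-i$.
Here the variables are ordered as $x,t,y$.
Note that $U_i(x)$ is regular at $x=-i$.

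\begin{lemma}\label{lem:equations}
Let $v_1,\dots,v_r\in\cC_{3J}$ have integer coefficients bounded by $e^h$, where $h\geq0$.
Let $\nu\leq2n$, and let $i$ be a multiple of $q$ with $0<i\leq2qM$.
The condition that $\sum_{l<2L}\sum_kc_{l,k}b_l(x)v_k$ vanish to order $\nu$ at $i$ is a system of $\nu$ linear equations in the $c_{l,k}$, with integer coefficients bounded by $\exp(h+O(L\log Z))$.
\end{lemma}
\begin{proof}
Put $\eps=x+i$, and consider only Taylor coefficients in $\eps$ of order less than $2n$.

The coefficients of the $b_l$ are bounded by $e^{O(L)}$, by \eqref{eq:bsize} and Cauchy's inequality.
A common denominator is $q^{2n}\gcd(\Delta_M^{2n},M!^{K})$, where $K=\lceil2L/M\rceil$.
We separate the primes at $M/J^s$.
This shows that the logarithm of the greatest common divisor is at most
\[
2n\,\pi(M/J^s)\log M+KM\sum_{M/J^s<\ell\leq M}\frac{\log\ell}{\ell-1}\ll L\log Z .
\]

Next put $\Omega(\eps)\coloneqq\prod_{j=1}^i(1-\eps/j)^{3J}$.
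Multiplication by $\Omega$ does not change the order of vanishing.
For a monomial $v\in\cC_{3J}$, the function $\Omega(\eps)v(\eps,U_i(\eps-i))$ is a sum of at most $i^{3J}$ terms
\[
\pm\eps^a\prod_{j=1}^ij^{-a_j}(1-\eps/j)^{3J-a_j},\qquad a,a_j\geq0,\quad\sum_ja_j\leq3J.
\]
It is bounded by $(i+1)^{6J}$ on $|\eps|=1$.
With $I=2qM$, a common denominator of its coefficients is $\gcd(\Delta_I^{2n+3J},I!^{3J})$.
The logarithm of this number is at most
\[
(2n+3J)\,\pi(I/n)\log I+3JI\sum_{I/n<\ell\leq I}\frac{\log\ell}{\ell-1}\ll qMJZ\leq L .
\]
Multiplying the two expansions and clearing these denominators proves the lemma.
\end{proof}

\begin{lemma}\label{lem:expansion}
Let $P$ have size at most $h$, and let $m\in[N,X]$ be an integer.
Then $P\in\Z_{(p)}[x,t,y]$ for every prime $p>M$.
Moreover, the terms of degree less than $Z$ in $z$ of
\[
\Delta_M^{Z}\,q^{4L}P(m+z,t,y)
\]
have integer coefficients bounded by $\exp(h+O(LZ))$.
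\end{lemma}
\begin{proof}
Let $Q\in\cL$ be a coefficient of $P$.
The first assertion follows from $Q(q\Delta_Mz)\in\Z[z]$.
If $\ell\nmid q$, then $m/q\in\Z_\ell$, so that $Q(m+q\Delta_Mz)\in\Z_\ell[z]$ by continuity.
If $\ell\mid q$, we use that $Q(qu)$ is an integer-valued polynomial of degree less than $2L$.
This gives $(2L)!\,q^{2L}Q\in\Z[x]$, and hence $q^{4L}Q\in\Z_{(\ell)}[x]$.
The integrality follows.

By the maximum principle and \eqref{eq:parameters}, we have $|Q(x)|\leq e^hn^{2L}$ for $|x|\leq X+1$.
Cauchy's inequality and $\log(\Delta_M^Zq^{4L})\ll LZ$ give the bound.
\end{proof}

We use Siegel's lemma in the following standard form.

\begin{lemma}\label{lem:siegel}
Consider $R$ homogeneous linear equations whose coefficient vectors are integral and of Euclidean norm at most $H$, where $H\geq1$.
If the solution space has dimension $T\geq1$, it has a basis of integer vectors whose norms have product at most $T^{T/2}H^R$.
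\end{lemma}
\begin{proof}
The lattice of integer solutions has the same covolume as the lattice of integer vectors in the row space, which is at most $H^R$.
Now apply Minkowski's second theorem \cite[Chapter~VIII]{Cassels}.
\end{proof}

\section{Proof of the main result}
We deduce Theorem~\ref{thm:main} from a statement about the short sums $U_i(m)$, in which every starting point $m$ has its own relation.

\begin{proposition}\label{prop:short}
For each integer $m\in[N,X]$, let $F_m\in\cC_w$ be a nonzero polynomial with integer coefficients bounded by $e^{(2w+2)m}$.
Let $\cP$ be a set of primes in $[2N,X]$ such that
\begin{equation}\label{eq:hypothesis}
F_{p-i}\bigl(p,U_i(p-i)\bigr)\equiv0\pmod{p^n}\qquad(p\in\cP,\ i\in\cI).
\end{equation}
Then
\[
\sum_{p\in\cP}\frac{\log p}{p}\ll\sqrt{\log Z}.
\]
\end{proposition}

The same sum over all primes in $[2N,X]$ is $\log Z+O(1)$.

\subsection{Construction of a module of auxiliary polynomials}
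\begin{proposition}\label{prop:module}
There are a subspace $W\subset\cC_{3J}$ and a finite set $G\subset W[x]$ with the following properties.
\begin{enumerate}
\item[(a)] The space $W$ contains $1$. It has a basis whose members have integer coefficients bounded by $\exp(O(L\log Z))$.
\item[(b)] Each member of $G$ has size $O(L\log Z)$ and vanishes to order $n$ at every $i\in\cI$.
\item[(c)] The set $G$ spans $\Q(x)\otimes W$ over $\Q(x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first seek a nonzero polynomial $P=\sum_{l<L}b_l(x)A_l(t,y)$, with $A_l\in\cC_J$, that vanishes to order $n+J$ at $q,2q,\dots,(M+D_J)q$.
There are at least $8nM$ unknowns and at most $4nM$ equations.
By Lemmas~\ref{lem:equations} and~\ref{lem:siegel}, there is a solution in which the $A_l$ have integer coefficients bounded by $\exp(O(L\log Z))$.

Regard the $A_l$ as polynomials in $y$ over $\Z[t]$.
Divide $P$ by the greatest common divisor in $\Q[t]$ of all their coefficients, normalized to be primitive in $\Z[t]$.
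This divisor has degree at most $J$.
The division preserves integrality by Gauss's lemma, and it enlarges the coefficients by a factor bounded in terms of $J$.
It lowers each order of vanishing by at most $J$.
We may thus assume that $P$ vanishes to order $n$ at the points above, and that the coefficients of the $A_l$ generate the unit ideal of $\Q[t]$.

Using the group law, write
\begin{equation}\label{eq:translate}
A_l(t,\gamma y)=\sum_\alpha e_\alpha(\gamma)\,v_{l,\alpha}(t,y),
\end{equation}
where $e_\alpha$ runs over the monomials of $\cB$ of degree at most $J$.
Let $V\subset\cC_J$ be the span of the $v_{l,\alpha}$, and let $W$ be the span of $\cC_{2J}\cdot V$.
After multiplication by an integer depending only on $w$ and $J$, the $v_{l,\alpha}$ have integer coefficients bounded by $\exp(O(L\log Z))$.
Their products with monomials contain a basis of $W$ as required in (a).

For $\gamma_0\in\Gamma(\Q)$, substitute $\gamma=\gamma_0y^{-1}$ in \eqref{eq:translate}.
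This shows that $A_l(t,\gamma_0)$ lies in the span of $\cC_J\cdot V$.
These polynomials in $t$ have degree at most $J$ and generate the unit ideal.
Hence $1$ is a combination of them with multipliers of degree at most $J$.
Thus $1\in W$, which proves (a).

Define a semilinear automorphism $\sigma$ of $\Q(x)\otimes\cC_J$ by
\[
(\sigma Q)(x,t,y)\coloneqq Q\bigl(x-q,\,t,\,U_q(x-q)y\bigr).
\]
Then $(\sigma^jP)(x,t,y)=P(x-jq,t,U_{jq}(x-jq)y)$, which lies in $\Q(x)\otimes V$.
We claim that the $\sigma^jP$ span this space.

Let $\lambda$ be a $\Q(x)$-linear form that kills all $\sigma^jP$, scaled so that it has polynomial coefficients.
Consider the polynomial $\Psi(x,a,\gamma)\coloneqq\lambda(P(a,t,\gamma y))$, where $a$ and the coordinates of $\gamma$ are new variables.
For all integers $m\geq a\geq1$ with $m\equiv a\pmod q$, we have $\Psi(m,a,Y_a^{-1}Y_m)=0$.
By Lemma~\ref{lem:functional}, $\Psi(x,a,\gamma)$ vanishes identically in $x$ and $\gamma$ for every integer $a\geq1$.
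Hence $\Psi=0$, so $\lambda$ kills $V$.
This proves the claim.
The spans of $P,\sigma P,\dots,\sigma^jP$ increase strictly until they become stationary, so the $\sigma^jP$ with $j<D_J$ already span $\Q(x)\otimes V$.

Let $G$ consist of the polynomials
\[
\kappa\cdot v\cdot\prod_{a=1}^{jq}(x-a)^J\cdot\sigma^jP\qquad(0\leq j<D_J),
\]
where $v$ runs over the monomials in $\cC_{2J}$.
The positive integer $\kappa$ depends only on $w$ and $J$, and clears the denominators of the group law.
Then (c) holds.
The bound on the size follows from \eqref{eq:bsize} and the stability properties of $\cL$, since $jq\leq qM$ and $JD_Jq\leq L$.
Finally, with $x'=x-jq$ and $i'=i+jq$, we have
\[
(\sigma^jP)(x,x+i,U_i(x))=P(x',x'+i',U_{i'}(x')).
\]
For $i\in\cI$ and $j<D_J$, this has a zero of order at least $n$ at $x=-i$.
This proves (b).
\end{proof}

\subsection{Distribution of the large generators}
Let $E$ be the $\Q[x]$-module of all elements of $W[x]$ that vanish to order $n$ at every $i\in\cI$.
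The set $G$ need not generate $E$, and the missing generators may be large.
We show that the total cost of using them at all the points $m$ is small.

Apply Lemmas~\ref{lem:equations} and~\ref{lem:siegel} to the basis of $W$ in Proposition~\ref{prop:module}.
We obtain a $\Q$-basis $P_1,\dots,P_T$ of the space of elements of $E$ of degree less than $2L$ in $x$.
We also obtain numbers $0=h_0\leq h_1\leq\dots\leq h_T$ such that $P_k$ has size at most $h_k+O(L\log Z)$ and
\begin{equation}\label{eq:covolume}
h_1+\dots+h_T\ll nML\log Z .
\end{equation}
For $0\leq k\leq T$, let $E_k$ be the $\Q[x]$-module generated by $G$ and $P_1,\dots,P_k$.
For an integer $m\in[N,X]$, put
\[
\mu_m\coloneqq\lfloor X/m\rfloor,
\]
so that $1\leq\mu_m\leq Z$.
Let $c_k(m)$ be the codimension of the image of $E_k$ in $W[x]/(x-m)^{\mu_m}W[x]$, and put
\[
\delta_m\coloneqq\sum_{k=0}^{T-1}(h_{k+1}-h_k)\,c_k(m).
\]

\begin{lemma}\label{lem:defect}
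We have $c_T(m)=0$ for every $m$, and $\sum_{N\leq m\leq X}\delta_m\ll nML\log Z$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:module}, the module $E_0$ contains a basis of $\Q(x)\otimes W$ whose members have degree less than $2L$ in $x$.
Choose such a basis with the least sum of degrees.
Its leading coefficients form a basis of $W$, since a relation among them would allow us to lower one degree.
Hence every element of $E$ is congruent modulo $E_0$ to an element of degree less than $2L$.
It follows that $E/E_k$ is spanned over $\Q$ by $P_{k+1},\dots,P_T$.

The module $E$ contains $\prod_{i\in\cI}(x+i)^n\cdot W[x]$.
By the Chinese remainder theorem, the map
\[
E\longrightarrow\bigoplus_{N\leq m\leq X}W[x]/(x-m)^{\mu_m}W[x]
\]
is therefore surjective.
The image of $E_k$ is a $\Q[x]$-submodule, so it is the direct sum of its projections.
Consequently $\sum_mc_k(m)\leq T-k$.
This gives $c_T(m)=0$ and
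\[
\sum_m\delta_m\leq\sum_{k=0}^{T-1}(h_{k+1}-h_k)(T-k)=h_1+\dots+h_T.
\]
We conclude by \eqref{eq:covolume}.
\end{proof}

\subsection{The determinant at one point}
Let $F_m$ and $\cP$ be as in Proposition~\ref{prop:short}.

\begin{lemma}\label{lem:local}
For every integer $m\in[N,X]$, we have
\[
\mu_m(n-\mu_m)\sum_{p\in\cP,\ p-m\in\cI}\log p\leq\delta_m+O(\mu_m^2J^sm).
\]
\end{lemma}
\begin{proof}
Write $\mu=\mu_m$ and $z=x-m$.
Let $\cV\coloneqq\cC_{3J}[z]/z^\mu\cC_{3J}[z]$.
Let $\cV_{\Z}$ be the lattice spanned by the monomials in $z,t,y$, which we declare to be orthonormal.
We choose linearly independent vectors of two kinds in $\cV_{\Z}$.

The vectors of the first kind are
\[
z^jF_m^{\mu-j}v\qquad(0\leq j<\mu),
\]
where $v$ runs over the monomials in $\cC_{3J-(\mu-j)w}$.
They are independent because $F_m\neq0$.
There are $O(\mu J^s)$ of them, and each has norm $\exp(O(\mu m))$.
By \eqref{eq:hilbert}, their span has codimension
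\[
\sum_{a=1}^{\mu}(D_{3J}-D_{3J-aw})\ll\mu^2J^{s-1}.
\]

To choose the vectors of the second kind, list the images in $\cV$ of
\[
\Delta_M^Zq^{4L}z^jQ\qquad(0\leq j<\mu),
\]
where $Q$ runs first through $G$ and then through $P_1,\dots,P_T$ in this order.
Keep a vector if it is independent of the vectors of the first kind and of those already kept.
Then $O(\mu^2J^{s-1})$ vectors are kept, and at most $c_k(m)$ of them come from $P_{k+1},\dots,P_T$.

By Lemma~\ref{lem:expansion}, these vectors lie in $\cV_{\Z}$.
One that comes from $P_k$ has norm at most $\exp(h_k+O(LZ))$, and the same bound with $k=0$ holds for those coming from $G$.
By partial summation, the sum of the $h_k$ over the kept vectors is at most $\delta_m$.
Moreover, $LZ\ll XZ\leq Jm$.
Hence the product of the norms of the chosen vectors of both kinds is at most
\begin{equation}\label{eq:hadamard}
\exp\bigl(\delta_m+O(\mu^2J^sm)\bigr).
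\end{equation}

Let $\Lambda$ be the lattice spanned by the chosen vectors, and put $\Lambda'\coloneqq\Q\Lambda\cap\cV_{\Z}$.
The covolume of $\Lambda'$ is at least $1$.
By Hadamard's inequality, $[\Lambda':\Lambda]$ is therefore bounded by \eqref{eq:hadamard}.
Since $c_T(m)=0$ and $1\in W$, the lattice $\Lambda'$ contains $1,z,\dots,z^{\mu-1}$.

Now let $p=m+i\in\cP$ with $i\in\cI$.
The integers $m,\dots,p-1$ are units modulo $p$.
Thus the substitution $t=p+z$, $y=U_i(m+z)$ defines an additive map
\[
\rho_p\colon\cV_{\Z}\longrightarrow(\Z/p^{n-\mu}\Z)[z]/(z^\mu),
\]
and $\rho_p$ is surjective on $\Lambda'$.
We show that it vanishes on $\Lambda$.

By \eqref{eq:hypothesis}, the image of $F_m$ is divisible by $z$.
So $\rho_p$ kills the vectors of the first kind.
If $Q$ belongs to $G$ or is one of the $P_k$, then $Q$ is $p$-integral by Lemma~\ref{lem:expansion} and vanishes to order $n$ at $i$.
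Therefore
\[
Q(x,x+i,U_i(x))=\frac{(x+i)^nB(x)}{\bigl(x(x+1)\cdots(x+i-1)\bigr)^{3J}}\qquad\text{with }B\in\Z_{(p)}[x].
\]
At $x=m+z$, the denominator is a unit in $\Z_p[[z]]$, and $(p+z)^n$ lies in the ideal $(p^{n-\mu},z^\mu)$.
So $\rho_p$ also kills the vectors of the second kind.

It follows that $p^{\mu(n-\mu)}$ divides $[\Lambda':\Lambda]$ for each such $p$.
Comparison with \eqref{eq:hadamard} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
Put $S=\sum_{p\in\cP}(\log p)/p$.
We sum the inequality of Lemma~\ref{lem:local} over the integers $m\in[N,X]$ that are coprime to $q$.
For each $p\in\cP$, all $M$ integers $m=p-i$ with $i\in\cI$ occur in this sum, because $q$ divides $i$.
For them we have $\mu_m\geq\lfloor X/p\rfloor\geq X/(2p)$ and $n-\mu_m\geq n/2$.
Using Lemma~\ref{lem:defect} and $\delta_m\geq0$, we obtain
\[
nMXS\ll nML\log Z+J^sX^2\sum_{\substack{N\leq m\leq X\\(m,q)=1}}\frac1m .
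\]
The last sum is $\ll(\varphi(q)/q)\log Z\ll1$.
Hence \eqref{eq:parameters} gives
\[
S\ll\frac{L\log Z}{X}+\frac{J^sX}{nM}\ll\sqrt{\log Z}.\qedhere
\]
\end{proof}

\subsection{Passage to complete sums}
\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
Take $N\geq x_0$.
For an integer $m\in[N,X]$, choose $j$ with $x_j\leq m<x_{j+1}$, and put
\[
F_m(t,y)\coloneqq\kappa_0\,\Delta_m^w\,f_j(t,Y_my).
\]
Here the positive integer $\kappa_0$ clears the denominators that occur when the indices of weight at most $w$ are written as polynomials in $y$.
The polynomial $F_m$ is nonzero, since left translation by $Y_m$ is an automorphism.
For $|\bk|\leq w$, we have $\Delta_m^w\zeta_{<m}(\bk)\in\Z$ and $0\leq\zeta_{<m}(\bk)\leq(1+\log m)^w$.
Also $\Delta_m\leq3^m$ for large $m$, and $H(f_j)\leq e^m$.
Thus $F_m$ satisfies the assumptions of Proposition~\ref{prop:short}.
If $p=m+i$ is prime, then
\[
F_m(p,U_i(m))=\kappa_0\,\Delta_m^w\,f_j(p).
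\]

Since $qM\leq\omega N$, a prime $p\in\cT\cap[2N,X]$ satisfies \eqref{eq:hypothesis} unless it lies in an interval $[x_j,x_j+\omega N)$ with $x_j\in[N,X]$.
There are $O(n^\theta\log Z)$ such intervals.
By the prime number theorem, each contributes $O(\omega)$ to the sum of $(\log p)/p$ when $N$ is large.
As $\omega=n^{-1+o(1)}$, their total contribution is $O(1)$ once $n$ is large in terms of $w$ and $\theta$.
Proposition~\ref{prop:short} now gives
\[
\sum_{p\in\cT,\ 2N\leq p\leq ZN}\frac{\log p}p\ll\sqrt{\log Z}
\]
for all large $N$.
Apart from a bounded initial segment, the interval $[1,x]$ is covered by at most $1+\log x/\log(Z/2)$ intervals $[2N,ZN]$ with $N$ large.
Therefore $\dens(\cT)\ll(\log Z)^{-1/2}$, as asserted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
Put $x_j=(1+1/n)^j$.
By the prime number theorem, the group $\prod_{x_j\leq p<x_{j+1}}\Z/p^n\Z$ has order $\exp((1+o(1))x_j)$ as $j\to\infty$.
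Fix two distinct elements $t^a\bk$ with $a+|\bk|\leq w$.
They have at least $e^{2x_j}$ linear combinations $f$ with integer coefficients in $[0,e^{x_j}]$.
For large $j$, two of these have the same image $(f(p))_p$ in the group, and we take $f_j$ to be their difference.
For the remaining $j$, take $f_j=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii)--(v)]
A nontrivial relation in (iii) gives an element $f\in\cR_w$ with $f(p)\equiv0\pmod{p^n}$ for all large $p$.
Apply (i) with $\theta=1/2$, $f_j=f$ and $x_j=2^jH(f)$.
We obtain $1\leq C(w)/\sqrt{\log\log n}$, which is false for large $n$.
This proves (iii).

The map in (iv) is a surjective homomorphism, because the sums $\zeta_{<p}$ satisfy the harmonic product formula.
It is injective by (iii), applied for every $w$.
The remaining assertions of (iv) hold because $\cH^1$ is the polynomial algebra on the Lyndon indices.

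The values $\zeta_{\widehat{\cS}}(\bk)$ also satisfy the harmonic product formula \cite{OSY}.
They therefore define a homomorphism $\cH^1[t]\to\overline{\cZ}[[t]]$, whose image is dense by \cite[Theorem~1.5 (ii)]{Seki}.
Composing it with the inverse of the isomorphism in (iv) proves (v).
\end{proof}

\section{Comparison of $\mathsf{FMZ}_{k,n}$ and $\cZ_{\cA_n,k}$ for large $n$}
Let $\mathsf{FMZ}_{k,n}$ be Zhao's space \cite{Zhao}, spanned by the $\zeta_{\cA_n}(\bk)$ of weight $k$, and put
\[
\cZ_{\cA_n,k}\coloneqq\sum_{j=0}^{n-1}\bp^j\,\mathsf{FMZ}_{k+j,n}.
\]
Seki \cite[Section~4]{Seki} asks how the two spaces differ, and proves that they coincide for $n=2,3$.
For large $n$, the dimension of the first is determined exactly, and the two spaces are far apart.

\begin{corollary}
Let $k\geq1$.
Then $\dim_{\Q}\mathsf{FMZ}_{k,n}=2^{k-1}$ for all sufficiently large $n$, whereas $\dim_{\Q}\cZ_{\cA_n,k}\to\infty$ as $n\to\infty$.
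\end{corollary}
\begin{proof}
There are $2^{k-1}$ indices of weight $k$.
For a given $r\geq0$, apply Theorem~\ref{thm:main} (iii) with $w=k+2r$.
For large $n$, the elements $\bp^j\zeta_{\cA_n}(\bk)$ with $0\leq j\leq r$ and $|\bk|=k+j$ are then linearly independent.
Both assertions follow.
\end{proof}

The dimension conjecture for finite multiple zeta values concerns the opposite range, in which $n=1$ and the weight grows.
Our argument needs $n$ to be much larger than the weight, and does not reach that range.

\end{document}
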